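\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\eul}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}

\title{A Lattice Point Count for Mirrors of Tetraquadric Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $\ti{X}$ be a maximal projective crepant partial resolution of the toric dual of $X=(\P^1)^4$. Bini and Favale proved that no free quotient of a smooth anticanonical section of $\ti{X}$ by automorphisms of $\ti{X}$ is a Hodge-theoretic mirror of a maximal free quotient of an anticanonical section of $X$. They used the structure of $\Aut(\ti{X})$ and a computer search. We prove the theorem in a few lines: the anticanonical polytope of $\ti{X}$ has nine lattice points, so the order of a freely acting group divides $8$, whereas a mirror would require order $16$. We also give short proofs by hand of their existence results: an orbifold mirror, its crepant resolution with Hodge numbers $(8,4)$, and mirrors for three non-maximal quotients.
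\end{abstract}

\section{Introduction}

Let $V$ be a complex projective Gorenstein toric fourfold. An \emph{admissible pair} $(Y,G)$ in $V$ consists of a smooth Calabi-Yau threefold $Y\in|-K_V|$ and a finite group $G\leq\Aut(V)$ that preserves $Y$ and acts freely on it. The quotient $Y/G$ is again Calabi-Yau. Two Calabi-Yau threefolds are \emph{Hodge-theoretic mirrors} if their pairs $(h^{1,1},h^{2,1})$ are the reverse of each other.

For $X=(\P^1)^4$, the threefold $Y$ is the tetraquadric, with Hodge numbers $(4,68)$, and the admissible pairs are classified in \cite{BFNP14}. The largest groups have order $16$. The corresponding pairs are called \emph{maximal}, and their quotients have Hodge numbers $(1,5)$. Batyrev's construction \cite{Bat94} places a mirror $\ti{Y}$ of $Y$ in another toric fourfold $\ti{X}$, so one may hope to obtain the Hodge numbers $(5,1)$ from an admissible pair in $\ti{X}$.

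The main result of Bini and Favale \cite{BF16} says that this is impossible. Their proof, the only earlier one we know, begins by determining $\Aut(\ti{X})$. A computer search through the $37$ conjugacy classes of subgroups of order $16$ of the symmetry group of the hypercube then leaves one candidate. Finally, its lifts to $\Aut(\ti{X})$ are classified, and each is ruled out by examining invariant sections and fixed points.

In Section \ref{SEC:ORDER}, after the standard facts of Section \ref{SEC:SECTIONS}, we replace all of these steps by the computation of one number: the normal bundle of $\ti{Y}$ has holomorphic Euler characteristic $9-1=8$. The principle that the order of a freely acting group divides this index is old. It appears in work of Candelas, L\"utken and Schimmrigk \cite{CLS88}. Bini and Favale themselves used it for products of del Pezzo surfaces \cite[Sections 2 and 3]{BF12}, and Braun, Lukas and Sun used it for toric hypersurfaces of small Picard number \cite[Section 2.2]{BLS17}. Our contribution is to observe that on $\ti{X}$ it gives the whole theorem.

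The remaining sections play no part in that proof. They recover the existence results of \cite{BF16}: the orbifold mirror in Section \ref{SEC:ORB}, its resolution in Section \ref{SEC:RES}, and the non-maximal mirrors in Section \ref{SEC:CYC}. The fan, the hypersurface and the group used there are those found by Bini and Favale. We verify their properties directly and obtain the Hodge numbers by counting orbits of lattice points. The uniqueness of the group up to conjugacy, a by-product of their classification, is neither used nor reproved.

\section{Anticanonical Sections in the Toric Dual of $(\P^1)^4$}
\label{SEC:SECTIONS}

Let $N=\Z^4$, with standard basis $e_1,\dots,e_4$ and dual lattice $M$. The hypercube $\Delta=[-1,1]^4\subset N_\R$ is reflexive, with dual polytope
$$\Delta^o=\{m\in M_\R : |m_1|+|m_2|+|m_3|+|m_4|\leq 1\}.$$
A \emph{maximal projective subdivision} is a projective simplicial fan that refines the fan over the faces of $\Delta$ and whose rays are spanned by the $80$ non-zero lattice points of $\Delta$. Let $\ti{X}$ be the toric variety of any such fan; it need not be smooth. We write $\chi$ for the Euler characteristic of a coherent sheaf and $\eul$ for the topological one.

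The variety $\ti{X}$ is Gorenstein, and $\omega_{\ti{X}}^{-1}$ is the globally generated line bundle with polytope $\Delta^o$ \cite{Bat94}. On a complete toric variety, a globally generated line bundle has no higher cohomology, and the lattice points of its polytope index a basis of its sections \cite[Sections 3.4 and 3.5]{Ful93}. The lattice points of $\Delta^o$ are the origin and the eight vertices, so
\begin{equation}
\label{EQ:NINE}
\chi(\cO_{\ti{X}})=1,\qquad \chi(\omega_{\ti{X}}^{-1})=9.
\end{equation}

By Batyrev's mirror theorem \cite{Bat94}, a generic member of $|-K_{\ti{X}}|$ is a smooth Calabi-Yau threefold whose Hodge numbers are those of the tetraquadric reversed. The smooth members form a smooth projective family over a connected base, a Zariski open subset of $\P^8$. Hence \emph{every} smooth member $\ti{Y}$ is Calabi-Yau, with
\begin{equation}
\label{EQ:EULER}
(h^{1,1},h^{2,1})=(68,4),\qquad \eul(\ti{Y})=2(68-4)=128.
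\end{equation}

\section{Bounding the Order of the Group}
\label{SEC:ORDER}

We can already prove the main theorem.

\begin{thm}
\label{THM:MAIN}
Let $\ti{X}$ be given by any maximal projective subdivision, and let $(\ti{Y},\ti{G})$ be any admissible pair in $\ti{X}$. Then $|\ti{G}|$ divides $8$, and $\ti{Z}=\ti{Y}/\ti{G}$ does not have Hodge numbers $(5,1)$. Thus $\ti{Z}$ is not a Hodge-theoretic mirror of $Y/G$ for any maximal admissible pair $(Y,G)$ in $X$.
\end{thm}

\begin{proof}
Put $L=\omega_{\ti{X}}^{-1}|_{\ti{Y}}$. By \eqref{EQ:NINE}, the exact sequence
$$0\longrightarrow\cO_{\ti{X}}\longrightarrow\omega_{\ti{X}}^{-1}\longrightarrow L\longrightarrow 0$$
gives $\chi(L)=9-1=8$. Automorphisms of $\ti{X}$ act naturally on $\omega_{\ti{X}}$, so the action of $\ti{G}$ on $\ti{Y}$ lifts to $L$. As the action is free, $L$ is the pull-back of a line bundle $L'$ along the \'etale cover $\ti{Y}\to\ti{Z}$. By Hirzebruch-Riemann-Roch, $\chi$ is multiplicative in \'etale covers, so
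$$8=\chi(L)=|\ti{G}|\cdot\chi(L').$$
Hence $|\ti{G}|$ divides $8$, and \eqref{EQ:EULER} gives $\eul(\ti{Z})=128/|\ti{G}|\geq 16$. A Calabi-Yau threefold with Hodge numbers $(5,1)$ has $\eul=2(5-1)=8$.
\end{proof}

\begin{remark}
In $X$ the same count gives $3^4-1=80$, which is a multiple of $16$. This accounts for the different behaviour of the two sides of the mirror. The bound $8$ is attained, by Theorem \ref{THM:CYC}.
\end{remark}

\section{An Invariant Section and the Orbifold Mirror}
\label{SEC:ORB}

We now allow fixed points. The group $B_4$ of signed permutation matrices acts on the torus $T=(\C^*)^4$ by permuting and inverting the coordinates $x_i$. From here on, $\ti{X}$ is given by the \emph{flag subdivision}, whose maximal cones are the $B_4$-translates of
$$\sigma=\{v\in N_\R : v_1\geq v_2\geq v_3\geq v_4\geq 0\}.$$
This fan is smooth, because $\sigma$ is spanned by the basis $u_j=e_1+\dots+e_j$ of $N$. It is projective, being the normal fan of the convex hull of the $B_4$-orbit of $(4,3,2,1)$. The translates of the $u_j$ are the $80$ non-zero lattice points of $\Delta$, so it is a maximal projective subdivision, and $B_4$ acts on $\ti{X}$.

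\subsection{The Section}

Fix $\psi\in\C\setminus\{0,\pm4,\pm8\}$, and let $\ti{Y}\in|-K_{\ti{X}}|$ be the $B_4$-invariant section defined by
$$f=\sum_{i=1}^4\left(x_i+\frac{1}{x_i}\right)-\psi .$$
By the choice of $\psi$, none of the points $(\pm1,\pm1,\pm1,\pm1)$ lies on $\ti{Y}$. Let $R$ be the set of the $72$ lattice points of $\Delta$ with at least two non-zero coordinates.

We use a Lefschetz theorem of Oka, stated in \cite[Theorem 1.1]{BK06}: if $W\subset(\C^*)^d$, $d\geq3$, is defined by a nondegenerate Laurent polynomial with $d$-dimensional Newton polytope, then the inclusion induces an isomorphism of fundamental groups. Nondegeneracy means that the associated projective hypersurface is transversal to all torus orbits. The next lemma specializes arguments of \cite[Section 1]{BK06} and \cite[Section 4.4]{Bat94}.

\begin{lem}
\label{LEM:SECTION}
The threefold $\ti{Y}$ is smooth and simply connected. If $H\leq B_4$ contains $-\id$, then $\dim H^2(\ti{Y},\Q)^H$ is the number $|R/H|$ of $H$-orbits in $R$.
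\end{lem}

\begin{proof}
The critical points of $f$ on $T$ have all $x_i=\pm1$, so $W=\ti{Y}\cap T$ is smooth. By symmetry, it is enough to study the boundary in the chart $\C^4$ of $\sigma$. Its coordinates $t_j$ satisfy $x_i=t_i\cdots t_4$, and $t_j=0$ is the toric divisor $D_{u_j}$. The equation of $\ti{Y}$ there is
$$F=t_1t_2t_3t_4\,f=1+t_1(1+t_2+t_2t_3)+t_1t_2t_3t_4\,(x_1+x_2+x_3+x_4-\psi).$$
Where $t_1t_2t_3t_4=0$ we have $t_1\,\partial F/\partial t_1=F-1$, which equals $-1$ on $\ti{Y}$. The vector field $t_1\,\partial/\partial t_1$ is tangent to all torus orbits, so $\ti{Y}$ is smooth and transversal to them. Moreover, $\ti{Y}$ misses $t_1=0$ and contains the point $t=(-1,0,0,0)$. Therefore $\ti{Y}$ meets $D_v$ exactly when $v\in R$.

By Oka's theorem, $\pi_1(W)=\pi_1(T)=N$. A small loop around a component of $\ti{Y}\cap D_v$ has class $v$, so the surjection $\pi_1(W)\to\pi_1(\ti{Y})$ kills $R$. Each $e_i$ is a difference of two elements of $R$, hence $\pi_1(\ti{Y})$ is trivial.

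Let $E_1,\dots,E_r$ be the components of $\ti{Y}\setminus W$, so that $r\geq72$. Since $H^1(\ti{Y},\Q)=0$ and $H^1(W,\Q)=M_\Q$, the pair $(\ti{Y},W)$ gives a $B_4$-equivariant exact sequence
$$0\longrightarrow M_\Q\longrightarrow\bigoplus_{j=1}^r\Q E_j\longrightarrow H^2(\ti{Y},\Q).$$
The last space has dimension $68=72-4$ by \eqref{EQ:EULER}. Hence $r=72$, the $E_j$ are indexed by $R$, and the last map is onto. Now take $H$-invariants, noting that $M_\Q^H=0$ because $-\id\in H$.
\end{proof}

\subsection{The Group}

Let $\ti{G}\leq B_4$ be generated by
$$g(x)=(x_2,\,x_3,\,x_4,\,1/x_1),\qquad h(x)=(x_1,\,1/x_2,\,x_3,\,1/x_4).$$
As matrices, they satisfy $g^4=-\id$, $h^2=\id$ and $gh=-hg$. Thus $\ti{G}$ consists of the $16$ elements $g^k$ and $g^kh$; it is the group $M_{16}$ of \cite{BF16}, in other coordinates. The identity $(g^kh)^2=(-1)^kg^{2k}$ shows that
\begin{equation}
\label{EQ:POWER}
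\mbox{every element of $\ti{G}\setminus\{\id,h,-h\}$ has $-\id$ among its powers.}
\end{equation}

\begin{lem}
\label{LEM:FIX}
The only non-trivial elements of $\ti{G}$ with fixed points on $\ti{Y}$ are $h$ and $-h$. The fixed locus of each consists of four elliptic curves, and these eight curves are pairwise disjoint.
\end{lem}

\begin{proof}
If $\gamma\in B_4$ fixes a point in the torus orbit of a cone $\tau$, then it permutes the generators of $\tau$. These have different numbers of non-zero coordinates, so $\gamma$ fixes $\tau$ pointwise.

For $\gamma=-\id$ this forces $\tau=\{0\}$. The fixed points are then the points $(\pm1,\pm1,\pm1,\pm1)$ of $T$, which are not on $\ti{Y}$. By \eqref{EQ:POWER}, the first claim follows. It also follows that $h$ and $-h$ have no common fixed point on $\ti{Y}$.

For $\gamma=h$, the cone $\tau$ lies in the plane $v_2=v_4=0$. The cones in this plane form the fan of a smooth complete toric surface $S$, and they define an open subset $S\times(\C^*)^2$ of $\ti{X}$. There $h$ acts by inversion on the second factor, so it fixes the four disjoint copies of $S$ given by $(x_2,x_4)=(a,b)$ with $a,b=\pm1$. On each copy $f$ is non-constant, so $\ti{Y}$ cuts out an anticanonical curve $C_{ab}\subset S$. It is smooth, because the fixed scheme of an involution of the smooth variety $\ti{Y}$ is smooth. It is connected, because $H^1(S,\omega_S)=0$, and it has genus one by adjunction. Finally, $-h=ghg^{-1}$ fixes the curves $g(C_{ab})$.
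\end{proof}

Both $g$ and $h$ have determinant $1$, so $\ti{G}$ is \emph{symplectic}: it preserves the holomorphic volume form of $\ti{Y}$, which is the residue of
$$\frac{1}{f}\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_4}{x_4}.$$
For $H\leq\ti{G}$, the quotient $\ti{Y}/H$ is therefore a Calabi-Yau orbifold, and its rational cohomology is the $H$-invariant part of that of $\ti{Y}$. Elliptic curves have $\eul=0$, so the Lefschetz fixed point formula gives
$$\eul(\ti{Y}/H)=\frac{1}{|H|}\sum_{\gamma\in H}\eul(\Fix(\gamma))=\frac{128}{|H|},$$
where $\Fix$ denotes the fixed locus on $\ti{Y}$. If $-\id\in H$, Lemma \ref{LEM:SECTION} now yields
\begin{equation}
\label{EQ:HODGE}
h^{1,1}(\ti{Y}/H)=|R/H|,\qquad h^{2,1}(\ti{Y}/H)=|R/H|-\frac{64}{|H|}.
\end{equation}

\begin{thm}
\label{THM:ORB}
The section $\ti{Y}$ is a smooth mirror of the tetraquadric, on which $\ti{G}$ acts symplectically with fixed locus a union of curves. The quotient $\ti{Z}=\ti{Y}/\ti{G}$ is a Calabi-Yau orbifold with singular locus of pure dimension one, fundamental group $\Z_4$ and Hodge numbers $(5,1)$. In particular, it is a Hodge-theoretic mirror of $Y/G$ for every maximal admissible pair $(Y,G)$ in $X$.
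\end{thm}

\begin{proof}
The first sentence has been proved above. By Lemma \ref{LEM:FIX}, the points with non-trivial stabilizer are those of the eight curves, and near their images $\ti{Z}$ is isomorphic to $\C\times(\C^2/{\pm1})$. So the singular locus is the image of these curves.

When a finite group acts on a simply connected manifold, the fundamental group of the quotient is the group modulo the subgroup generated by the elements with fixed points \cite{Arm68}. Hence $\pi_1(\ti{Z})=\ti{G}/\spn{h,-h}\simeq\Z_4$.

In $R$, the element $h$ fixes exactly the four points $\pm e_1\pm e_3$, and $-h$ fixes exactly the four points $\pm e_2\pm e_4$. By \eqref{EQ:POWER}, no other non-trivial element fixes any. Burnside's lemma gives $|R/\ti{G}|=(72+4+4)/16=5$, and \eqref{EQ:HODGE} gives the Hodge numbers $(5,1)$.
\end{proof}

\section{Resolving the Orbifold}
\label{SEC:RES}

The centralizer of $h$ in $\ti{G}$ is $\spn{g^2,h}$, and the other elements exchange $\Fix(h)$ and $\Fix(-h)$. The singular locus of $\ti{Z}$ is therefore $\Gamma=\Fix(h)/\spn{g^2}$. The group $\spn{g^2}$ acts freely, and $g^2(x)=(x_3,x_4,1/x_1,1/x_2)$ sends $C_{ab}$ to $C_{ba}$. Hence $\Gamma$ is a disjoint union of three elliptic curves.

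\begin{thm}
\label{THM:RES}
The orbifold $\ti{Z}$ has a crepant resolution, and every such resolution is a Calabi-Yau threefold with Hodge numbers $(8,4)$.
\end{thm}

\begin{proof}
Blow up $\ti{Y}$ along the eight curves and let $\hat{Z}$ be the quotient of the result by $\ti{G}$. Locally over $\Gamma$, this is the product of $\C$ with the minimal resolution of $\C^2/{\pm1}$, so $\hat{Z}\to\ti{Z}$ is a crepant resolution. Taking invariants in the formula for the cohomology of a blow-up, we get
$$h^{p,q}(\hat{Z})=h^{p,q}(\ti{Z})+h^{p-1,q-1}(\Gamma).$$
Thus $\hat{Z}$ is Calabi-Yau with Hodge numbers $(5+3,\,1+3)$. All crepant resolutions of a complete variety with Gorenstein quotient singularities have the same Hodge numbers \cite{Yas04}.
\end{proof}

\section{Mirrors from the Cyclic Subgroups}
\label{SEC:CYC}

The admissible pairs in $X$ with groups $\Z_8$, $\Z_4$ and $\Z_2$ have quotients with Hodge numbers $(1,9)$, $(2,18)$ and $(4,36)$ \cite[Section 3]{BFNP14}. Their mirrors can be read off from \eqref{EQ:HODGE}.

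\begin{thm}
\label{THM:CYC}
Let $\ti{Y}$ be as in Section \ref{SEC:ORB}. For $H=\spn{g}$, $\spn{g^2}$ and $\spn{g^4}$, the pair $(\ti{Y},H)$ is admissible in $\ti{X}$. The quotients have fundamental groups $\Z_8$, $\Z_4$ and $\Z_2$, and Hodge numbers $(9,1)$, $(18,2)$ and $(36,4)$, respectively.
\end{thm}

\begin{proof}
Each $H$ contains $-\id$ and does not contain $\pm h$. So it acts freely on $\ti{Y}$, by Lemma \ref{LEM:FIX}, and on $R$, by \eqref{EQ:POWER}. Since $\ti{Y}$ is simply connected, $\pi_1(\ti{Y}/H)\simeq H$. By \eqref{EQ:HODGE}, the Hodge numbers are $(72/|H|,\,8/|H|)$.
\end{proof}

\end{document}
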